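\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bilinear Polynomial Ergodic Averages Beyond Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bilinear maximal function
\[
\sup_{N}\Bigl|\frac1N\sum_{n=1}^N f(x+n)\,g(x+n^2)\Bigr|
\]
maps $\ell^{p_1}(\Z)\times\ell^{p_2}(\Z)$ to $\ell^p(\Z)$ whenever $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2<3/2$. Hence the Furstenberg--Weiss ergodic averages converge almost everywhere in this range, for instance for $f,g\in L^s$ with $s>4/3$. This was known for $1/p\le 1$, and for a small unspecified distance beyond. We obtain an explicit range for any two integer polynomials of different positive degrees.
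\end{abstract}

\maketitle

\section{Introduction}

This paper asks how little integrability is needed for bilinear polynomial ergodic averages to converge almost everywhere. In the basic example, the averages of Furstenberg and Weiss \cite{FW}, we reach the range of exponents that Lacey \cite{Lacey} obtained for linear averages.

Let $P_1,P_2\in\Z[n]$ have degrees $1\le d_1<d_2=d$. For functions on $\Z$, set
\[
A_N(f_1,f_2)(x)=\frac1N\sum_{n=1}^N f_1(x+P_1(n))\,f_2(x+P_2(n)).
\]
H\"older's inequality and Bourgain's maximal theorem \cite{B89} control $\sup_N|A_N|$ on $\ell^{p_1}\times\ell^{p_2}$ when $1/p_1+1/p_2<1$. We are interested in the other side of this duality line. Our range involves the exponent in the Weyl--Vinogradov bound for exponential sums,
\[
\sigma=\max\Bigl\{2^{1-d},\ \frac1{d(d-1)}\Bigr\}.
\]

\begin{theorem}\label{t:main}
Let $1<p_1,p_2<\infty$, and suppose that
\begin{equation}\label{e:range}
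\frac1p:=\frac1{p_1}+\frac1{p_2}<1+\min\Bigl\{\frac1d,\ \frac{2\sigma}{p_1},\ \frac{2\sigma}{p_2}\Bigr\}.
\end{equation}
Then
\[
\bigl\|\sup_N|A_N(f_1,f_2)|\bigr\|_{\ell^p}\lesssim\|f_1\|_{\ell^{p_1}}\|f_2\|_{\ell^{p_2}}.
\]
For $d=2$, condition \eqref{e:range} is simply $p>2/3$.
\end{theorem}

Calder\'on's transference argument carries this inequality to any measure preserving system. Convergence on a dense class is known, see Theorem~\ref{t:KMT} below. So we obtain an ergodic theorem.

\begin{corollary}\label{c:erg}
Let $T$ be an invertible measure preserving transformation of a $\sigma$-finite measure space $X$. Let $p_1,p_2,p$ be as in Theorem~\ref{t:main}, and let $f_i\in L^{p_i}(X)$. Then the averages
\begin{equation}\label{e:erg}
\frac1N\sum_{n=1}^N f_1(T^{P_1(n)}x)\,f_2(T^{P_2(n)}x)
\end{equation}
converge almost everywhere and in $L^p(X)$.
\end{corollary}

Thus $f_1,f_2\in L^s$ suffices with $s>4/3$ when $d=2$, and with $s>3/2$ when $d=3$.

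The range must shrink with the degree for some polynomials. Take $P_1=n$, $P_2=n+n^d$, and $f_1=f_2=\one_{\{0\}}$ on $\Z/q^d\Z$. The average with $N=q^d$ equals $q^{-d}$ at every multiple of $q$, so the maximal inequality forces $1/p\le 1+1/(d-1)$. We do not claim that \eqref{e:range} is sharp. For $(n,n^2)$, the range $1/2<p\le2/3$ remains open, although the continuous analog is bounded there, by Li and Xiao \cite{LX}.

\bigskip

For two linear polynomials and bounded functions, the convergence of \eqref{e:erg} is Bourgain's double recurrence theorem \cite{B90}. Lacey \cite{Lacey} extended it to $p>2/3$ by time-frequency analysis. The nonlinear case is due to Krause, Mirek and Tao \cite{KMT} for $P_1(n)=n$, and to Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} for general distinct degrees.

\begin{prior}\label{t:KMT}
If $1<p_1,p_2<\infty$, $1/p_1+1/p_2\le1$ and $f_i\in L^{p_i}(X)$, then the averages \eqref{e:erg} converge almost everywhere.
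\end{prior}

The closest earlier work is \cite[\S11]{KMT}. There the maximal inequality and the convergence theorem are carried across the duality line, to an unspecified small neighborhood of $(p_1,p_2)=(2,2)$. For a \emph{single} average $A_N$, the same section deduces an explicit range from the $\ell^p$-improving inequalities of \cite{HLY,HKLMY}. On the diagonal $p_1=p_2=s$, that range is $s>3/2$ for $d=2$, and $s>2-2/(d^2+d+1)$ for $d\ge3$. Whether the maximal function is bounded in the same range was left open. Theorem~\ref{t:main} shows that it is, and gives a strictly larger range in every degree.

\bigskip

We follow the plan by which Culiuc, Kesler and Lacey \cite{CKL} proved sparse bounds for the discrete cubic Hilbert transform, and we take two ideas from it. The first is to estimate a single scale by local averages, with exponents beyond duality, and to pay for any loss at these exponents with decay in $\ell^2$. The second is to demodulate the pieces of a function near the rationals, and to treat them as one Hilbert space valued function. Bessel's inequality and Euclidean estimates then apply. We use the local averages directly, and do not state a sparse bound.

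Several other devices are borrowed. The division into a small $\ell^2$ term and a main term with a mild loss is the High/Low method, as in \cite{HLY}. The chaining argument is Bourgain's \cite{B89}. The comparison of the major arcs with a single average, and the use of shifted kernels, come from \cite{KMT}.

Two points are new. The improving inequality for the squares fails below $\ell^{3/2}$ because of a diagonal term. We keep that term separate, and find that it does little harm to level sets. The main point is the treatment of the major arcs in $\ell^p$ for $p<1$, where Minkowski's inequality is not available. We dominate the supremum over scales by one \emph{positive} average, exploiting the fact that the two functions vary at the very different scales $N^{d_1}$ and $N^{d_2}$.

\bigskip

Known results and the single scale estimates are collected in \S\ref{s:general}. In \S\ref{s:decompose} we decompose the averages, and reduce Theorem~\ref{t:main} to two estimates. The one for the minor arcs is proved in \S\ref{s:minor}, and the one for the major arcs in \S\ref{s:major}.

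\section{Generalities}\label{s:general}

Write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\sum_x f(x)e(-x\xi)$. For a function $\varphi$ on $\R$, let $\varphi_L(y)=L^{-1}\varphi(y/L)$. For an interval $J\subset\Z$, set
\[
\av{f}_{J,r}=\Bigl[\frac1{|J|}\sum_{x\in J}|f(x)|^r\Bigr]^{1/r},
\qquad M_rf(x)=\sup_{J\ni x}\av f_{J,r}.
\]
We omit $r$ when $r=1$. Implied constants may depend on the polynomials and on all exponents.

Fix a smooth $\psi\ge\one_{[1/2,1]}$, supported in $[1/4,2]$, with integral one. Define
\[
B_N(f_1,f_2)(x)=\frac1N\sum_n\psi(n/N)\,f_1(x+P_1(n))\,f_2(x+P_2(n)),
\]
and let $B_N^\flat$ be the same operator with $\psi$ replaced by $\one_{(1/2,1]}$. The scales of these operators are always powers of two. For nonnegative functions,
\begin{equation}\label{e:dyadic}
\sup_NA_N\le4\sup_NB_N^\flat,\qquad B_N^\flat\le B_N.
\end{equation}

We measure functions by the truncated sum
\[
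[X]_\lambda=\sum_{x\in\Z}\min\{1,|X(x)|/\lambda\},\qquad\lambda>0.
\]
It is subadditive in $X$, and
\begin{equation}\label{e:trunc}
|\{|X|>\lambda\}|\le[X]_\lambda\le\lambda^{-q}\|X\|_q^q,\qquad0<q\le1.
\end{equation}
Its advantage is that it behaves well under averaging. The next lemma is a classical martingale inequality, see \cite[\S20]{Burk}.

\begin{lemma}\label{l:concave}
Let $\E_N$, for finitely many $N$, be the conditional expectations associated with partitions of $\Z$ into finite sets, which become coarser as $N$ increases. Then, for $a_N\ge0$,
\[
\Bigl[\sum_Na_N\Bigr]_\lambda\le2\Bigl[\sum_N\E_Na_N\Bigr]_\lambda.
\]
\end{lemma}

\begin{proof}
Let $S=\sum_N\E_Na_N$ and $S_N=\sum_{N'\ge N}\E_{N'}a_{N'}$. The set $\{S>\lambda\}$ contributes at most $[S]_\lambda$. Since $\E_NS_N=S_N$, its complement contributes at most
\[
\frac1\lambda\sum_x\sum_Na_N\one_{\{S_N\le\lambda\}}
=\frac1\lambda\sum_x\sum_N(\E_Na_N)\one_{\{S_N\le\lambda\}}\le[S]_\lambda.\qedhere
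\]
\end{proof}

The deepest fact that we quote is the bilinear Weyl inequality of \cite{KMPWW}. It refines \cite[Theorem 5.12]{KMT}, and rests on the inverse theory developed by Peluse and Prendiville.

\begin{prior}\label{t:weyl}
There is a $c>0$, depending only on $P_1$ and $P_2$, so that the following holds for all $N,Q\ge1$. Suppose that, for $i=1$ or for $i=2$, the function $\widehat f_i$ vanishes within distance $Q/N^{d_i}$ of every rational with denominator at most $Q$. Then
\[
\|A_N(f_1,f_2)\|_1\lesssim(Q^{-c}+N^{-c})\|f_1\|_2\|f_2\|_2.
\]
\end{prior}

In \cite{KMPWW} this is stated for the two coordinate shifts on $\Z^2$. The form above follows by applying it to $f_i(x_1+x_2)\phi(x_2/L)$, with $\widehat\phi$ compactly supported, and letting $L\to\infty$. Partial summation gives the same bound for $B_N$. The letter $c$ denotes this exponent from now on.

Next is the Ionescu--Wainger theorem \cite[Theorem 1.5]{IW}, with their parameters $N$ and $\delta$ taken to be $m^A$ and $1/(4A)$.

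\begin{prior}\label{t:IW}
Fix $A\ge1$. For all large $m$, there is a set $\Sigma_m$ of rationals in $[0,1)$, with denominators at most $2^m$, which contains all those with denominator at most $m^A$, and has this property. Let $a$ be supported in $[-2^{-m},2^{-m}]$, with norm $O_q(1)$ as a multiplier on $L^q(\R)$ for every $1<q<\infty$. Then
\[
\sum_{\theta\in\Sigma_m+\Z}a(\xi-\theta)
\]
has norm $O_{q,A}(m)$ as a multiplier on $\ell^q(\Z)$, for every $1<q<\infty$.
\end{prior}

The true bound is a power of $\log m$, but we can afford any fixed power of $m$.

We need two Euclidean facts. The first is L\'epingle's inequality, in the form given by Bourgain \cite[\S3]{B89}. Here $V^\rho(u_L)$ denotes the sum of $\sup_L\|u_L\|$ and the $\rho$-variation of the family $(u_L)$.

\begin{prior}\label{t:lep}
For a Schwartz function $\varphi$ and $2<\rho\le3$,
\[
\|V^\rho(\varphi_L*h:L>0)\|_{L^2(\R)}\lesssim(\rho-2)^{-1}\|h\|_{L^2(\R)}.
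\]
\end{prior}

By Minkowski's inequality, $h$ may take values in a Hilbert space. The second fact is the standard estimate for shifted kernels.

\begin{lemma}\label{l:shift}
Fix an integer $\ell\ge1$. Let $k_N$ be kernels on $\R$, indexed by finitely many powers of two, with
\[
\|k_N\|_1\lesssim1,\qquad\int|y\,k_N(y)|\,dy\lesssim N^\ell,\qquad\|k_N'\|_1\lesssim2^mN^{-\ell}.
\]
Then $\|\sup_N|k_N*h|\|_q\lesssim m\|h\|_q$ for $1<q<\infty$. If each $k_N$ has integral zero, then also $\|\sum_Nk_N*h\|_q\lesssim m\|h\|_q$.
\end{lemma}

\begin{proof}
H\"ormander's condition holds in the form
\[
\sum_N\int_{|y|>2|z|}|k_N(y-z)-k_N(y)|\,dy
\lesssim\sum_N\min\Bigl\{\frac{2^m|z|}{N^\ell},1,\frac{N^\ell}{|z|}\Bigr\}\lesssim m.
\]
The first operator is bounded on $L^\infty$. The second has norm $O(m)$ on $L^2$, since $|\widehat k_N(\xi)|\lesssim\min\{N^\ell|\xi|,1,2^m/(N^\ell|\xi|)\}$. Calder\'on--Zygmund theory gives both claims.
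\end{proof}

\bigskip

We turn to a single scale. For an interval $J$ of length $N^d$, let $J^*$ be a fixed concentric dilate of $J$ which contains $x+P_i(n)$ for all $x\in J$ and $1\le n\le2N$. In the next estimate, it is important that the first term carries no loss in $N$.

\begin{lemma}\label{l:local}
Let $\frac12<\frac1r<\frac12+\frac1d$ and $0<\sigma'<\sigma$. Let $(r_1,r_2)$ be $(r,2)$ or $(2,r)$. Then, for $|J|=N^d$,
\[
\av{B_N(f_1,f_2)}_J\lesssim\av{f_1}_{J^*,r_1}\av{f_2}_{J^*,r_2}
+N^{-\sigma'}\av{f_1}_{J^*,2}\av{f_2}_{J^*,2}.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large, and that the $f_i$ are nonnegative and supported on $J^*$. With $R=\pm(P_2-P_1)$, let
\[
Th(x)=\frac1N\sum_n\psi(n/N)h(x+R(n)).
\]
The sum of $B_N(f_1,f_2)$ over $\Z$ equals $\sum f_1\,Tf_2$ for one sign, and $\sum f_2\,Tf_1$ for the other. So it suffices to show that, for $h\ge0$ supported on $J^*$,
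\begin{equation}\label{e:linear}
N^{-d/2}\|Th\|_2\lesssim\av h_{J^*,r}+N^{-\sigma'}\av h_{J^*,2}.
\end{equation}

Let $\mu$ be the multiplier of $T$, and let $\varepsilon>0$ be small. We claim that for each $\xi$, either $|\mu(\xi)|\lesssim N^{-\sigma+2\varepsilon}$, or there is a reduced fraction $a/q$ with $q\le N$ and
\begin{equation}\label{e:mu}
|\mu(\xi)|\lesssim q^{-1/d+\varepsilon}(1+N^d|\xi-a/q|)^{-1}.
\end{equation}
Let $c_0$ be the leading coefficient of $R$. By Dirichlet's theorem there is a reduced $a_0/q_0$ with $q_0\le N^{d-1+\varepsilon}$ and $|q_0c_0\xi-a_0|\le N^{1-d-\varepsilon}$. Weyl's inequality \cite[Lemma 2.4]{V} and Vinogradov's mean value theorem \cite{BDG,B17} give
\[
|\mu(\xi)|\lesssim N^\varepsilon(q_0^{-1}+N^{-1}+q_0N^{-d})^\sigma.
\]
This is the first alternative if $q_0>N^{1-\varepsilon}$. Otherwise $\xi=a/q+\beta$, with $q\lesssim N^{1-\varepsilon}$ and $q|\beta|\le N^{1-d-\varepsilon}$. By Poisson summation,
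\[
\mu(\xi)=\sum_{b\in\Z}\frac1q\sum_{n=1}^qe\Bigl(\frac{aR(n)+bn}q\Bigr)
\int\psi(t)\,e\Bigl(\beta R(Nt)-\frac{bNt}q\Bigr)dt.
\]
For $b\ne0$ the phase has derivative comparable to $|b|N/q\gtrsim|b|N^\varepsilon$, and these terms sum to $O(1/N)$. For $b=0$, Hua's bound \cite[Theorem 7.1]{V} and integration by parts give the right side of \eqref{e:mu}. This proves the claim.

Take $h=\one_E$, and let $\alpha=|E|/|J^*|$. By Plancherel,
\[
N^{-d}\|T\one_E\|_2^2\lesssim N^{-2\sigma+4\varepsilon}\alpha+\sum_{Q\le N}Q^{-2/d+2\varepsilon}\,Y_Q,
\]
where $Q$ runs over powers of two, and
\[
Y_Q=N^{-2d}\sup_\beta\sum_{q\le Q}\ \sum_{a\in(\Z/q\Z)^\times}|\widehat\one_E(a/q+\beta)|^2.
\]
The large sieve gives $Y_Q\lesssim\alpha$. For a second bound, extend the inner sum to all residues $a$, and expand the square. With $\nu(y)=|\{q\le Q:q\mid y\}|$, we get
\[
Y_Q\le QN^{-2d}\sum_{x,x'\in E}\nu(x-x').
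\]
For each fixed $k$, the divisor bound implies
\[
\sum_{0<|y|\le|J^*|}\nu(y)^k\le2|J^*|\sum_{q_1,\dots,q_k\le Q}\frac1{\operatorname{lcm}(q_1,\dots,q_k)}\lesssim N^dQ^\varepsilon.
\]
Separate the diagonal $x=x'$, and apply H\"older's inequality in $x'$ with $k>1/\varepsilon$. The result is
\[
Y_Q\lesssim Q^2N^{-d}\alpha+Q^{1+\varepsilon}\alpha^{2-\varepsilon}.
\]
Use this for $Q\le1/\alpha$, and the large sieve for $Q>1/\alpha$. Since $\sigma\le1/d\le1/2$,
\[
N^{-d}\|T\one_E\|_2^2\lesssim\alpha^{1+2/d-4\varepsilon}+N^{-2\sigma+4\varepsilon}\alpha.
\]

For general $h$, normalize $\av h_{J^*,r}=1$. Then $h\le\one_{J^*}+\sum_{j\ge0}2^{j+1}\one_{E_j}$, where $E_j=\{2^j<h\le2^{j+1}\}$. The density of $E_j$ is at most $2^{-jr}$, and only $O(\log N)$ of these sets are nonempty. Summing over $j$ proves \eqref{e:linear}, for small enough $\varepsilon$.
\end{proof}

It is convenient to have a name for restricted weak type estimates. Given finite sets $E_1,E_2\subset\Z$ and $0<\lambda<1$, say that a set $G$ \emph{obeys the bound} $(\gamma,p)$ if
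\[
|G|\lesssim\lambda^{-p}|E_1|^\gamma|E_2|^{1-\gamma}.
\]
The collection of such pairs is convex, and is preserved by increasing $p$. Let $\Omega_1$ and $\Omega_2$ be the open parts of the strip $0<\gamma<1$ above the polygonal lines with these vertices:
\begin{align*}
\Omega_1:&\quad(0,1),\quad\bigl(\tfrac d{2d+2},\tfrac d{d+1}\bigr),\quad\bigl(\tfrac{d+2}{2d+2},\tfrac d{d+1}\bigr),\quad(1,1),\\
\Omega_2:&\quad(0,1),\quad\bigl(\tfrac12,1-\sigma\bigr),\quad(1,1).
\end{align*}
We associate to exponents $(p_1,p_2)$ the point $(p/p_1,p)$. The inner vertices of $\Omega_1$ then come from the two pairs $(r_1,r_2)$ of Lemma~\ref{l:local}, as $\frac1r\to\frac12+\frac1d$. Since $\sigma\le1/d$,
\[
\Omega:=\Omega_1\cap\Omega_2=\Bigl\{(\gamma,p):\ 0<\gamma<1,\ \ p>\tfrac d{d+1},\ \ p>1-2\sigma\min\{\gamma,1-\gamma\}\Bigr\}.
\]
So \eqref{e:range} says exactly that $(p/p_1,p)\in\Omega$.

\begin{proposition}\label{p:single}
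The set $G=\{B_N^\flat(\one_{E_1},\one_{E_2})>\lambda\}$ obeys every bound $(\gamma,p)\in\Omega$, uniformly in $N$.
\end{proposition}

\begin{proof}
Partition $\Z$ into intervals $J$ of length $N^d$. Let $\beta$ be the density of $G$ in $J$, and $\alpha_i$ that of $E_i$ in $J^*$. By H\"older's inequality in $J$, it is enough to prove
\begin{equation}\label{e:beta}
\beta\lesssim\lambda^{-p}\alpha_1^\gamma\alpha_2^{1-\gamma}.
\end{equation}
Plainly $\lambda\beta\lesssim\min\{\alpha_1,\alpha_2\}$. This is \eqref{e:beta} at the points $(0,1)$ and $(1,1)$.

The values of $B_N^\flat(\one_{E_1},\one_{E_2})$ are multiples of $1/N$. Hence Lemma~\ref{l:local} gives
\[
\max\{\lambda,N^{-1}\}\,\beta\lesssim\min\{\alpha_1^{1/r}\alpha_2^{1/2},\ \alpha_1^{1/2}\alpha_2^{1/r}\}+N^{-\sigma'}(\alpha_1\alpha_2)^{1/2}.
\]
Suppose the first term on the right is the larger. Let $1/q=1/r+1/2$. Since $\beta\le\beta^q$, we get \eqref{e:beta} at points arbitrarily near the inner vertices of $\Omega_1$, and so throughout $\Omega_1$. If the second term is the larger, use $\max\{\lambda,N^{-1}\}\ge\lambda^{1-\sigma'}N^{-\sigma'}$. We get \eqref{e:beta} at $(\frac12,1-\sigma')$, and so throughout $\Omega_2$.
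\end{proof}

\section{The Main Decomposition}\label{s:decompose}

The decomposition has two parameters. The first is a number $A$ with $cA>7$, on which implied constants may depend. The second is a power of two $m$, which is large in terms of $A$. We write
\[
D=2^m,
\]
and consider only scales $N\ge D^{100d}$.

\smallskip

\textbf{The projections.}
Fix a smooth even $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and let $\varphi$ be its inverse Fourier transform on $\R$. Let $\Theta$ be the set of rationals in $[0,1)$ with denominator at most $D$. It has at most $D^2$ elements, and they are $D^{-2}$-separated modulo one. For $\theta\in\Theta$, $\Sigma\subset\Theta$ and $L\ge D^3$, define
\begin{align*}
f^\theta_L(x)&=\sum_{y\in\Z}e(-\theta y)f(y)\varphi_L(x-y),&&x\in\R,\\
\Pi_{\Sigma,L}f(x)&=\sum_{\theta\in\Sigma}e(\theta x)f^\theta_L(x),&&x\in\Z.
\end{align*}
The multiplier of $\Pi_{\Sigma,L}$ is $\sum_{\theta\in\Sigma+\Z}\chi(L(\xi-\theta))$, and the summands have disjoint supports.

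For $1\le H\le D$, put $h_{i,N}^{\Sigma,H}=\Pi_{\Sigma,N^{d_i}/H}f_i$. With $\Sigma_m$ as in Theorem~\ref{t:IW}, the major arc part of $B_N(f_1,f_2)$ is
\[
B_N^m(f_1,f_2)=B_N\bigl(h_{1,N}^{\Sigma_m,D},h_{2,N}^{\Sigma_m,D}\bigr).
\]

\textbf{The two estimates.}
Let $(r_1,r_2)$ be as in Lemma~\ref{l:local}. Let $r_i<q_i<\infty$, with $1/q:=1/q_1+1/q_2\ge1$. We will prove that, for all $\lambda>0$,
\begin{gather}
\Bigl\|\sup_{N\ge D^{100d}}|(B_N-B_N^m)(f_1,f_2)|\Bigr\|_1\lesssim m^{4-cA}\|f_1\|_2\|f_2\|_2,\label{e:minor}\\
\Bigl[\sup_{N\ge D^{100d}}|B_N^m(f_1,f_2)|\Bigr]_\lambda
\lesssim m^7\Bigl(\frac{\|f_1\|_{q_1}\|f_2\|_{q_2}}\lambda\Bigr)^q+m^{7-cA}\frac{\|f_1\|_2\|f_2\|_2}\lambda.\label{e:major}
\end{gather}
The loss is a fixed power of $m$, while the gain can be any power.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that the set $\{\sup_NB_N^\flat(\one_{E_1},\one_{E_2})>\lambda\}$ obeys any given bound $(\gamma,p)\in\Omega$. This set is empty for $\lambda\ge1$. Take $\varepsilon>0$ small in terms of $(\gamma,p)$. Choose $A$ with $\varepsilon(cA-7)\ge1$, and then an admissible $m\simeq\lambda^{-\varepsilon}$.

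There are $O(\lambda^{-\varepsilon})$ scales $N<D^{100d}$. To each of them we apply Proposition~\ref{p:single} at $(\gamma,p-\varepsilon)$.

Let $G$ be the level set for the remaining scales. Bourgain's maximal function along $P_i$ is bounded on $\ell^{1+\varepsilon}$, by \cite{B89}. So $G$ obeys the bounds $(0,1+\varepsilon)$ and $(1,1+\varepsilon)$. By \eqref{e:trunc}, \eqref{e:minor} and \eqref{e:major},
\[
|G|\lesssim\lambda^{-q-7\varepsilon}|E_1|^{q/q_1}|E_2|^{q/q_2}+|E_1|^{1/2}|E_2|^{1/2}.
\]
Use this twice, with $(q/q_1,q)$ within $\varepsilon$ of each inner vertex of $\Omega_1$. If the first term is the larger both times, convexity gives the bound $(\gamma,p)$, since this point is in $\Omega_1$. If not, then $G$ obeys the bound $(\frac12,0)$. Convexity again gives the bound $(\gamma,p)$, since this point is in $\Omega_2$.

By \eqref{e:dyadic}, the maximal function is therefore of restricted weak type at every point of the open set \eqref{e:range}. The Marcinkiewicz theorem for bi-sublinear operators \cite{GLLZ} gives the strong type estimate on the same set.
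\end{proof}

\textbf{The Hilbert space model.}
Let $\mathcal H=\ell^2(\Theta)$, and let $c_i$ be the leading coefficient of $P_i$. For $t\in[1/4,2]$ and $1\le H\le D$, define $\mathcal H$-valued functions on $\R$ by
\[
F^{t,H}_{i,N}(x)=\Bigl((f_i)^\theta_{N^{d_i}/H}\bigl(x+c_i(Nt)^{d_i}\bigr)\Bigr)_{\theta\in\Theta}.
\]
Let $S(\theta,\theta')$ be the mean of the periodic sequence $e(\theta P_1(n)+\theta'P_2(n))$. For $u,v\in\mathcal H$, define a function on $\Z$ by
\[
\mathcal B_\Sigma(u,v)(x)=\sum_{\theta,\theta'\in\Sigma}S(\theta,\theta')\,u_\theta v_{\theta'}\,e((\theta+\theta')x).
\]
It satisfies the trivial bound $|\mathcal B_\Sigma(u,v)|\le D^2\|u\|\|v\|$. Finally, set
\begin{equation}\label{e:ft}
f^t_{i,N}(x)=\sum_{\theta\in\Sigma_m}e(\theta x)\,F^{t,D}_{i,N}(x)_\theta,\qquad x\in\Z.
\end{equation}

The first formula below separates the arithmetic from the scale. The second reassembles the arithmetic at another scale $N_0$, as a positive operator.

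\begin{lemma}\label{l:model}
For $\Sigma\subset\Theta$ and $1\le H_1,H_2\le D$,
\begin{multline}\label{e:model1}
B_N\bigl(h^{\Sigma,H_1}_{1,N},h^{\Sigma,H_2}_{2,N}\bigr)(x)
=\int\psi(t)\,\mathcal B_\Sigma\bigl(F^{t,H_1}_{1,N}(x),F^{t,H_2}_{2,N}(x)\bigr)(x)\,dt\\
+O\bigl(D^9N^{-1}Mf_1(x)Mf_2(x)\bigr).
\end{multline}
If $D^9\le N_0\le N/D^9$, then
\begin{equation}\label{e:model2}
B_N^m(f_1,f_2)=\int\psi(t)\,B_{N_0}(f^t_{1,N},f^t_{2,N})\,dt+O(Mf_1\,Mf_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(f_i)^\theta_{N^{d_i}/H}$. The decay of $\varphi$ gives
\begin{equation}\label{e:crude}
|g(x+s)|\lesssim D\,Mf_i(x),\qquad|g'(x+s)|\lesssim D^2N^{-d_i}Mf_i(x),\qquad|s|\lesssim N^{d_i}.
\end{equation}
Also, let $w$ be a $1$-bounded sequence with period at most $D^2$ and mean $S$, and let $\eta$ be supported in $[1/4,2]$. Splitting into residue classes,
\begin{equation}\label{e:riemann}
\frac1N\sum_nw(n)\eta(n/N)=S\int\eta+O(D^2N^{-1}\|\eta\|_{C^1}).
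\end{equation}

Expand the left side of \eqref{e:model1} as a sum over at most $D^4$ pairs $(\theta,\theta')$. Apply \eqref{e:riemann} to each term, with $w(n)=e(\theta P_1(n)+\theta'P_2(n))$ and
\[
\eta(t)=\psi(t)\,(f_1)^\theta_{N^{d_1}/H_1}(x+P_1(Nt))\,(f_2)^{\theta'}_{N^{d_2}/H_2}(x+P_2(Nt)).
\]
By \eqref{e:crude}, $\|\eta\|_{C^1}\lesssim D^3Mf_1(x)Mf_2(x)$. Then replace $P_i(Nt)$ by $c_i(Nt)^{d_i}$, which moves the argument by $O(N^{d_i-1})$. This proves \eqref{e:model1}.

In $B_{N_0}(f^t_{1,N},f^t_{2,N})(x)$, use \eqref{e:crude} to replace $F^{t,D}_{i,N}(x+P_i(n))$ by $F^{t,D}_{i,N}(x)$. Then apply \eqref{e:riemann} at scale $N_0$, with $\eta=\psi$. We obtain $\mathcal B_{\Sigma_m}(F^{t,D}_{1,N}(x),F^{t,D}_{2,N}(x))(x)$, with an error of order
\[
(D^7N_0/N+D^8/N_0)\,Mf_1(x)Mf_2(x).
\]
Comparison with \eqref{e:model1} proves \eqref{e:model2}.
\end{proof}

\section{Minor Arcs}\label{s:minor}

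We prove \eqref{e:minor}. It follows from an estimate for one doubling of the parameter $m$.

\begin{lemma}\label{l:minor}
We have
\[
\Bigl\|\sup_{N\ge D^{100d}}|(B_N^m-B_N^{m/2})(f_1,f_2)|\Bigr\|_1\lesssim m^{4-cA}\|f_1\|_2\|f_2\|_2.
\]
\end{lemma}

Indeed, given $N\ge D^{100d}$, let $k\ge m$ be the power of two with $2^{100dk}\le N<2^{200dk}$. Summing over powers of two $l$, we have
\[
B_N-B_N^m=(B_N-B_N^k)+\sum_{m<l\le k}(B_N^l-B_N^{l/2}).
\]
By Theorem~\ref{t:weyl}, applied once in each argument, $B_N-B_N^k$ has norm $O(k^{-cA})$ from $\ell^2\times\ell^2$ to $\ell^1$. Each $k$ arises from $O(k)$ scales, so we can sum these terms over $N$. The lemma controls the rest, and \eqref{e:minor} follows.

\begin{proof}[Proof of Lemma~\ref{l:minor}]
Let $D'=2^{m/2}$. To pass from $B_N^m$ to $B_N^{m/2}$, we first change the width parameter from $D$ to $D'$. We then change the rationals from $\Sigma_m$ to $\Sigma_{m/2}$. Any error of size $O(D^{-1}Mf_1Mf_2)$ is acceptable.

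\smallskip

\textbf{Step 1.} We change the width. Abbreviate $h_i^H=h_{i,N}^{\Sigma_m,H}$. Then
\begin{align*}
B_N(h_1^D,h_2^D)-B_N(h_1^{D'},h_2^{D'})
&=B_N(h_1^D-h_1^{D'},h_2^D-h_2^1)+B_N(h_1^{D'}-h_1^1,h_2^D-h_2^{D'})\\
&\quad+B_N(h_1^D-h_1^{D'},h_2^1)+B_N(h_1^1,h_2^D-h_2^{D'}).
\end{align*}
Theorem~\ref{t:weyl} applies to the first two terms with $Q=m^A$, since $D'\ge m^A$. By Plancherel,
\[
\sum_N\|h_i^H-h_i^{H'}\|_2^2\lesssim m\|f_i\|_2^2,\qquad1\le H,H'\le D.
\]
So we can sum those two terms over all $N$ by Cauchy--Schwarz, with constant $O(m^{1-cA})$.

Apply \eqref{e:model1} to the third term. Each pair $(\theta,\theta')$ contributes a bilinear convolution of modulations of $f_1$ and $f_2$. Its kernel is $N^{-d_1-d_2}\kappa(y_1/N^{d_1},y_2/N^{d_2})$, where
\[
\widehat\kappa(u,v)=\bigl(\chi(u/D)-\chi(u/D')\bigr)\chi(v)\int\psi(t)\,e(c_1ut^{d_1}+c_2vt^{d_2})\,dt.
\]
On the support of $\widehat\kappa$ we have $D'\le|u|\le2D$ and $|v|\le2$. The phase then has derivative comparable to $|u|$, so each derivative of $\widehat\kappa$ is $O_K(D^{-K})$ for every $K$. Hence
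\[
|\kappa(y_1,y_2)|\lesssim D^{-5}(1+|y_1|)^{-2}(1+|y_2|)^{-2}.
\]
There are at most $D^4$ pairs, so the third term is $O(D^{-1}Mf_1Mf_2)$. The fourth is treated in the same way.

\smallskip

\textbf{Step 2.} The change of rationals is governed by $\mathcal D=\mathcal B_{\Sigma_m}-\mathcal B_{\Sigma_{m/2}}$. Let $N_0=D^{10}$. We claim that, for every interval $J$ of length $N_0^{d+1}$,
\begin{equation}\label{e:small}
\av{\mathcal D(u,v)}_J\lesssim m^{-cA}\|u\|\|v\|,\qquad u,v\in\mathcal H.
\end{equation}

Both $\Sigma_m$ and $\Sigma_{m/2}$ contain the rationals with denominator at most $Q=(m/2)^A$. So it suffices to prove \eqref{e:small} for $\mathcal B_\Theta(u,v)$, when one of $u,v$ vanishes at those rationals. Take a Schwartz function $\phi$ with $\phi\ge1$ on $[0,1]$, and with $\widehat\phi$ supported in $[-1,1]$. Let $\phi_J(x)=\phi((x-\min J)/|J|)$, and set
\[
g_1(x)=\phi_J(x)\sum_\theta u_\theta e(\theta x),\qquad g_2(x)=\phi_J(x)\sum_\theta v_\theta e(\theta x).
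\]
Because $\Theta$ is $D^{-2}$-separated, $\|g_1\|_2\|g_2\|_2\lesssim|J|\|u\|\|v\|$. For the same reason, $g_1,g_2$ satisfy the hypothesis of Theorem~\ref{t:weyl} at scale $N_0$. On the other hand, \eqref{e:riemann} and the slow variation of $\phi_J$ give
\[
B_{N_0}(g_1,g_2)=\phi_J^2\,\mathcal B_\Theta(u,v)+O(D^4N_0^{-1}\|u\|\|v\|)\qquad\text{on }J.
\]
This proves \eqref{e:small}.

By Khintchine's inequality with two independent families of signs, for finite sets $U,U'\subset\mathcal H$,
\begin{equation}\label{e:khin}
\Bigl\langle\max_{u\in U,\,v\in U'}|\mathcal D(u,v)|\Bigr\rangle_J
\lesssim m^{-cA}\Bigl[\sum_{u\in U}\|u\|^2\Bigr]^{1/2}\Bigl[\sum_{v\in U'}\|v\|^2\Bigr]^{1/2}.
\end{equation}

\smallskip

\textbf{Step 3.} Fix $t$, and write $F_{i,N}=F_{i,N}^{t,D'}$. By \eqref{e:model1}, it remains to prove that, uniformly in $t$,
\begin{equation}\label{e:remain}
\sum_x\sup_N\bigl|\mathcal D(F_{1,N}(x),F_{2,N}(x))(x)\bigr|\lesssim m^{4-cA}\|f_1\|_2\|f_2\|_2.
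\end{equation}

Let $\rho=2+1/m$, and let $V_i(y)=V^\rho(F_{i,N}(y):N\ge D^{100d})$. We first check that
\begin{equation}\label{e:V}
\|V_i\|_{L^2(\R)}\lesssim m\|f_i\|_2.
\end{equation}
By Bessel's inequality, the function $\Phi_i=((f_i)^\theta_{D^3})_{\theta\in\Theta}$ has norm at most $\|f_i\|_2$ in $L^2(\R;\mathcal H)$. Theorem~\ref{t:lep} gives \eqref{e:V} with $\varphi_{N^{d_i}}*\Phi_i$ in place of $F_{i,N}$. The difference of these two functions is obtained from $\Phi_i$ by the multiplier
\[
\chi(u/D')\,e(c_it^{d_i}u)-\chi(u),\qquad u=N^{d_i}\xi.
\]
It is $O(\min\{1,|u|\})$, and vanishes for $|u|>2D'$. Its squares therefore sum over $N$ to $O(m)$, and \eqref{e:V} follows.

Now fix $y\in\R$. For $0\le k\le5m$, take a maximal $2^{-k}V_i(y)$-separated subset of $\{F_{i,N}(y)\}_N$. It has at most $1+2^{k\rho}\lesssim4^k$ elements. Join each element to a nearest element of the preceding subset. In this way we write
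\[
F_{i,N}(y)=\sum_{k=0}^{5m}u_{i,k,N}+O(D^{-5}V_i(y)),
\]
where $u_{i,k,N}$ lies in a set $U_{i,k}$ that is independent of $N$, and $\sum_{u\in U_{i,k}}\|u\|^2\lesssim V_i(y)^2$. Apply \eqref{e:khin} to each of the $O(m^2)$ pairs of sets, and the trivial bound to the remainders. We get
\begin{equation}\label{e:frozen}
\Bigl\langle\sup_N|\mathcal D(F_{1,N}(y),F_{2,N}(y))|\Bigr\rangle_J\lesssim m^{2-cA}V_1(y)V_2(y).
\end{equation}

Partition $\Z$ into intervals $J$ of length $D^{10(d+1)}$. For $x\in J$ and $y\in J+[0,1)$, replace $F_{i,N}(x)$ in \eqref{e:remain} by $F_{i,N}(y)$. By \eqref{e:crude}, the error is $O(D^7|J|N^{-1}Mf_1(x)Mf_2(x))$, which is acceptable. Integrate \eqref{e:frozen} over $y\in J+[0,1)$, and sum over $J$. Then \eqref{e:remain} follows from Cauchy--Schwarz and \eqref{e:V}.
\end{proof}

\section{Major Arcs}\label{s:major}

It remains to prove \eqref{e:major}. In \eqref{e:model2}, the operator $B_{N_0}$ is positive, and one $N_0$ can serve for many $N$. So the supremum can be moved onto the two functions.

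The difficulty is the integral in $t$, which cannot be taken out of the $\ell^q$ quasi-norm. We remove the dependence on $t$ from the first function, by averaging it at a scale larger than its shift. After that, only the second function is integrated, and this takes place in the Banach space $\ell^{q_2}$. We average over intervals when $N$ is not too large. Once the scales exceed the common denominator
\[
W=D!,
\]
we average over progressions.

\smallskip

\textbf{Step 1.} Let $\mathcal N$ be a set of consecutive powers of two in $[D^{100d},W^4]$. We claim that, uniformly in $t$,
\begin{equation}\label{e:RM}
\Bigl\|\sup_{N\in\mathcal N}|f^t_{i,N}|\Bigr\|_s\lesssim m^3\|f_i\|_s,\qquad1<s<\infty.
\end{equation}

By \eqref{e:ft}, the map $f_i\mapsto f^t_{i,N}$ has multiplier
\[
\sum_{\theta\in\Sigma_m+\Z}a_N(\xi-\theta),\qquad a_N(\xi)=\chi(N^{d_i}\xi/D)\,e(c_i(Nt)^{d_i}\xi).
\]
Let $|\epsilon_N|\le1$. By Lemma~\ref{l:shift}, the multiplier $\sum_{N\in\mathcal N}\epsilon_N(a_N-a_{2N})$ has norm $O(m)$ on every $L^s(\R)$. Theorem~\ref{t:IW} then gives
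\[
\Bigl\|\sum_{N\in\mathcal N}\epsilon_N(f^t_{i,N}-f^t_{i,2N})\Bigr\|_s\lesssim m^2\|f_i\|_s.
\]
It also gives $\|f^t_{i,N}\|_s\lesssim m\|f_i\|_s$ for each $N$.

We have $|\mathcal N|\le D^3$. So the Rademacher--Menshov inequality bounds the supremum in \eqref{e:RM} by one term of the sequence and $O(m)$ square functions. Each of these is formed from the increments over disjoint subintervals of $\mathcal N$. Each is controlled by Khintchine's inequality and the last display. This proves \eqref{e:RM}.

\smallskip

\textbf{Step 2.} We treat the scales $D^{100d}\le N\le W^4$. Let $\delta=1/(4d)$. Since $\log\log W\lesssim m$, these scales split into $O(m)$ blocks $\mathcal N\subset[K,K^{1+\delta}]$, with $K\ge D^{100d}$.

Fix one block, and a power of two $N_0\simeq K^{1-\delta}$. Let $g_i^t=\sup_{N\in\mathcal N}|f^t_{i,N}|$. By \eqref{e:model2},
\[
\sup_{N\in\mathcal N}|B_N^m(f_1,f_2)|\lesssim X+Mf_1Mf_2,\qquad X=\int\psi(t)\,B_{N_0}(g_1^t,g_2^t)\,dt.
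\]
The product $Mf_1Mf_2$ is handled by \eqref{e:trunc} and H\"older's inequality.

Partition $\Z$ into intervals $J$ of length $N_0^d$. Because $d_1\le d-1$, we have
\[
N^{d_1}\lesssim K^{-1/2}|J|,\qquad N\in\mathcal N.
\]
Thus $g_1^t$ is local to $J$. To be precise, for $|y|\ge|J|$ the kernel of $f_1\mapsto f^t_{1,N}$ is bounded by
\[
D^2\,\bigl|\varphi_{N^{d_1}/D}\bigl(y+c_1(Nt)^{d_1}\bigr)\bigr|\lesssim DN^{d_1}y^{-2}\lesssim|J|\,y^{-2}.
\]
Use this for the part of $f_1$ outside $3J^*$, and \eqref{e:RM} for the part inside. We obtain a bound that does not involve $t$:
\[
\av{g_1^t}_{J^*,r_1}\lesssim m^3\inf_JM_{r_1}f_1.
\]
Hence, by Lemma~\ref{l:local}, for every $x\in J$,
\[
\av X_J\lesssim m^3M_{r_1}f_1(x)\int\psi(t)M_{r_2}g_2^t(x)\,dt
+N_0^{-\sigma'}\int\psi(t)\av{g_1^t}_{J^*,2}\av{g_2^t}_{J^*,2}\,dt.
\]
Regard the two terms on the right as functions of $x\in\Z$. By \eqref{e:RM} and the inequalities of H\"older and Minkowski, the first has $\ell^q$ quasi-norm $O(m^6\|f_1\|_{q_1}\|f_2\|_{q_2})$. The second has $\ell^1$ norm $O(m^6N_0^{-\sigma'}\|f_1\|_2\|f_2\|_2)$, and $N_0^{-\sigma'}\lesssim m^{-cA}$.

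Lemma~\ref{l:concave}, with a single partition, gives $[X]_\lambda\le2\bigl[\sum_J\av X_J\one_J\bigr]_\lambda$. Apply \eqref{e:trunc}, and sum over the $O(m)$ blocks. This proves \eqref{e:major} for these scales.

\smallskip

\textbf{Step 3.} For $N>W^4$, we pass to positive kernels on residue classes modulo $W$. By monotone convergence, we may consider finitely many such $N$.

Let $\tilde f_i=|\Pi_{\Sigma_m,W^2}f_i|$. By Theorem~\ref{t:IW},
\begin{equation}\label{e:tilde}
\|\tilde f_i\|_s\lesssim m\|f_i\|_s,\qquad1<s<\infty.
\end{equation}
Since $\Sigma_m\subset W^{-1}\Z$, and $a_N$ is supported in $[-W^{-2},W^{-2}]$, the multiplier of Step~1 factors as
\[
\sum_{b\in\Z}a_N(\xi-b/W)\ \cdot\sum_{\theta\in\Sigma_m+\Z}\chi(W^2(\xi-\theta)).
\]
The first factor has kernel $W\one_{W\Z}(y)\,\varphi_{N^{d_i}/D}(y+c_i(Nt)^{d_i})$. So, with $\omega(y)=(1+|y|)^{-3}$,
\[
|f^t_{i,N}(x)|\lesssim U^t_{i,N}(x):=W\sum_{y\in W\Z}\omega_{N^{d_i}/D}\bigl(y+c_i(Nt)^{d_i}\bigr)\,\tilde f_i(x-y).
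\]
We record three properties of these majorants.

First,
\begin{equation}\label{e:U1}
\Bigl\|\sup_NU^t_{i,N}\Bigr\|_s\lesssim m\|\tilde f_i\|_s,\qquad1<s<\infty.
\end{equation}
This is Lemma~\ref{l:shift}, applied on each residue class. The kernels change by a bounded factor over intervals of length $W$, so the sums are comparable to integrals.

For the other two, call an \emph{$N$-atom} the intersection of a residue class modulo $W$ with an interval $[kWN^{d_1},(k+1)WN^{d_1})$, $k\in\Z$. The $N$-atoms form partitions of $\Z$ that become coarser as $N$ increases. Let $\E_N$ be the associated conditional expectations.

An $N$-atom has diameter at most $WN^{d_1}\le N^{d_2}/D$. Translation by such an amount changes $\omega_{N^{d_2}/D}$ by a bounded factor. This gives the second property:
\begin{equation}\label{e:U2}
U^t_{2,N}(\cdot+z)\simeq\E_N\bigl[U^t_{2,N}(\cdot+z)\bigr],\qquad z\in\Z.
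\end{equation}

Finally, fix $1<s_0<\min\{q_1,2\}$. Let $f_1^\sharp$ be the result of applying $M_{s_0}$ to $\tilde f_1$ along each residue class modulo $W$. The third property is
\begin{equation}\label{e:U3}
\E_N\Bigl[\sup_{N'\le N}U^t_{1,N'}(\cdot+z)\Bigr]\lesssim m\,f_1^\sharp(\cdot+z),\qquad z\in\Z.
\end{equation}
To see this, let $\Lambda$ be a translate of an $N$-atom, and let $3\Lambda$ be the concentric progression with three times as many terms. The contribution of $\tilde f_1\one_{3\Lambda}$ to the average over $\Lambda$ is bounded by H\"older's inequality and \eqref{e:U1}, with $s=s_0$. The shifts $c_1(N't)^{d_1}$ are much smaller than the diameter of $\Lambda$. So the rest of $\tilde f_1$ contributes $O(\inf_\Lambda f_1^\sharp)$ at every point of $\Lambda$.

\smallskip

\textbf{Step 4.} We reduce all the scales $N>W^4$ to the one scale $N_0=D^{10}$. Write $\operatorname{Av}$ for the average in $(t,n)$ given by
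\[
\operatorname{Av}(\cdot)=\frac1{N_0}\sum_n\psi(n/N_0)\int\psi(t)\,(\cdot)\,dt.
\]
Suppressing $t$ and $n$ in the notation, set
\[
u_N=U^t_{1,N}(\cdot+P_1(n)),\qquad v_N=\E_N\bigl[U^t_{2,N}(\cdot+P_2(n))\bigr].
\]
By \eqref{e:model2} and \eqref{e:U2},
\[
\sup_{N>W^4}|B_N^m(f_1,f_2)|\lesssim\operatorname{Av}\Bigl(\sup_Nu_Nv_N\Bigr)+Mf_1Mf_2.
\]

Let
\[
\Delta_N=\sup_{N'\ge N}v_{N'}-\sup_{N'>N}v_{N'},
\]
where an empty supremum is zero. Then $\Delta_N$ is nonnegative and constant on $N$-atoms. Also $v_{N'}\le\sum_{N\ge N'}\Delta_N$. Therefore
\[
\operatorname{Av}\Bigl(\sup_Nu_Nv_N\Bigr)\le\sum_Nb_N,\qquad b_N=\operatorname{Av}\Bigl(\Delta_N\sup_{N'\le N}u_{N'}\Bigr).
\]
In $\E_Nb_N$, the factor $\Delta_N$ comes out of the expectation, and \eqref{e:U3} applies to what is left. The sum over $N$ then telescopes. Using \eqref{e:U2} once more,
\[
\sum_N\E_Nb_N\lesssim m\operatorname{Av}\Bigl(f_1^\sharp(\cdot+P_1(n))\,\sup_Nv_N\Bigr)\lesssim m\,B_{N_0}(f_1^\sharp,f_2^\sharp),
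\]
where
\[
f_2^\sharp=\int\psi(t)\,\sup_NU^t_{2,N}\,dt.
\]

Apply Lemma~\ref{l:concave} to the $b_N$. Apply it again to the partition of $\Z$ into intervals of length $N_0^d$, and use Lemma~\ref{l:local} and \eqref{e:trunc}. This gives
\begin{align*}
\Bigl[\sum_Nb_N\Bigr]_\lambda&\lesssim m\bigl[B_{N_0}(f_1^\sharp,f_2^\sharp)\bigr]_\lambda\\
&\lesssim m\lambda^{-q}\bigl\|M_{r_1}f_1^\sharp\,M_{r_2}f_2^\sharp\bigr\|_q^q
+m\lambda^{-1}N_0^{-\sigma'}\|f_1^\sharp\|_2\|f_2^\sharp\|_2.
\end{align*}
By \eqref{e:tilde} and \eqref{e:U1}, we have $\|f_i^\sharp\|_s\lesssim m^2\|f_i\|_s$ for $s=q_i$ and for $s=2$. Since $N_0^{-\sigma'}\lesssim m^{-cA}$, this proves \eqref{e:major} for the scales $N>W^4$. The proof of Theorem~\ref{t:main} is complete.

\end{document}
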